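\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Risk}{\mathrm{Risk}}

\title{Variance estimation in graphs with higher order total variation:\\ a computational dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one observation at each node of a graph, with an unknown mean of bounded total variation and unknown variances in the graph trend filtering class of order $k$. We determine the orders for which the variances can be estimated nearly optimally in polynomial time. For $k=0$ and $k=1$, we characterize the minimax risk up to logarithmic factors on every connected graph and for all radii, and we attain it by convex programming. For every $k\geq2$, we show that no such result is possible under the planted clique conjecture. There are graphs with $n$ nodes on which the minimax mean squared error is at most $n^{-c}$, yet no polynomial time estimator can guarantee an error below $c/\log n$ on them. A gap of this size cannot occur when estimating a Gaussian mean over a convex set. Thus, with higher order total variation, variances are harder to estimate than means for a computational reason.
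\end{abstract}

\section{Introduction}

Let $G$ be a connected, simple, unweighted graph with nodes $1,\ldots,n$, where $n\geq3$. Suppose that we observe
\begin{equation}\label{eq:model}
y_i=\theta_i^*+(v_i^*)^{1/2}\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where the errors are independent with mean zero and variance one. The goal is to estimate $v^*$, and $\theta^*$ is a nuisance parameter.

Let $\nabla$ be the incidence matrix of $G$ and $L=\nabla^\top\nabla$ its Laplacian. \citet{padilla2022} estimated $v^*$ by applying the fused lasso to $(y_i)$ and to $(y_i^2)$. For bounded signals, and ignoring logarithms, that estimator has mean squared error of order at most $\{(\|\nabla\theta^*\|_1+\|\nabla v^*\|_1)/n\}^{2/3}+1/n$ on any graph. It is minimax on grids and nearest neighbor graphs under canonical scalings. That paper closes by asking for an extension to higher order total variation on general graphs, and predicts that this will be more difficult for variances than for means.

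The standard notion of higher order total variation on a graph is that of graph trend filtering \citep{wang2016}. Its difference operator of order $k$ is
\[
\Delta_k=\nabla L^{k/2}\quad\text{for even }k,\qquad \Delta_k=L^{(k+1)/2}\quad\text{for odd }k.
\]
The orders $k=0,1,2$ correspond to piecewise constant, linear and quadratic signals. For radii $A,B>0$, define
\[
\mathcal{C}_k(A,B)=\big\{(\theta,v)\in\R^n\times[1,2]^n:\ \|\nabla\theta\|_1\leq A,\ \|\Delta_kv\|_1\leq B\big\}.
\]
With standard Gaussian errors, let
\[
\Risk(\hat v)=\sup_{(\theta^*,v^*)\in\mathcal{C}_k(A,B)}\frac1n\E\|\hat v-v^*\|^2,\qquad R_k(G,A,B)=\inf_{\hat v}\Risk(\hat v).
\]
A general theory for order $k$ would provide an efficient method that takes $(G,A,B,y)$ as input and has risk close to $R_k(G,A,B)$ on every graph. We show that such a method exists for $k\leq1$ and, under the planted clique conjecture, for no other order.

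\subsection{Summary of results}

\begin{enumerate}
\item For $k\in\{0,1\}$, the minimax risk equals the value of a packing problem on the graph, up to logarithmic factors. A deterministic polynomial time estimator satisfies
\[
\Risk(\hat v)\leq C(\log n)^7R_k(G,A,B)
\]
for all $G$, $A$ and $B$. The same bound holds for sub-Gaussian errors, and the mean need not be bounded. See Theorem \ref{thm:easy}.

\item For each $k\geq2$, under the planted clique conjecture, every polynomial time estimator has arbitrarily large instances on which
\[
R_k(G,A,B)\leq n^{-c}\qquad\text{and}\qquad\Risk(\hat v)\geq\frac{c}{\log n}.
\]
Hence efficient methods cannot guarantee any polynomial rate, even where one is statistically attainable. See Theorem \ref{thm:hard}(a).

\item For $k\geq2$, a gap of a factor $n^c$ remains when $A\leq n^{1-c}$, a regime in which the fused lasso estimates the mean at a polynomial rate. See Theorem \ref{thm:hard}(b).
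\end{enumerate}

\subsection{Other related work}

Difference based variance estimation was studied by \citet{rice1984}. The effect of an unknown mean on minimax rates over H\"older classes was studied by \citet{wang2008} and \citet{shen2020}. For means of bounded variation, \citet{hutter2016} and \citet{sadhanala2016} obtained rates on grids, and \citet{padilla2018} gave a bound for all graphs using depth-first search (DFS). More recently, \citet{chatterjee2026} found a pointwise representation of the fused lasso on any graph.

Planted clique reductions in statistics were developed by \citet{berthet2013}, \citet{ma2015} and \citet{brennan2018}. \citet{choi2026} apply them to testing for structured Gaussian means on graphs. \citet{zhang2014} proved a computational lower bound for sparse regression with a specially constructed design, a role played here by the graph. We are not aware of earlier computational lower bounds for variance estimation over trend filtering classes.

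Our proofs borrow several tools. Designing linear estimators by convex programming follows \citet{donoho1994}, and we round the dual solution with the exponential shifts of \citet{miller2013}. The Fourier construction of priors is in the style of \citet{cai2010} and \citet{comminges2021}. In the reduction we use the rejection kernels of \citet{ma2015} and \citet{brennan2018}, and a version of the restricted isometry bounds of \citet{rudelson2008} and \citet{haviv2016}. Passing to tuples of vertices is a familiar way to amplify a planted clique; see \citet{manurangsi2021}.

\subsection{Notation}

The degree of node $i$ is $d_i$, and $j\sim i$ means that $j$ is adjacent to $i$. We write $\|\cdot\|$ for the Euclidean norm, $\delta_i$ for the $i$th coordinate vector, and $\one_S$ for the indicator of $S$. Inequalities, maxima, absolute values and positive parts of vectors are taken coordinatewise. The positive constants $c,C$ may change between occurrences. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if also $b\lesssim a$. The total variation distance between laws is $d_{\mathrm{TV}}$. By Pinsker's inequality,
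\begin{equation}\label{eq:pinsker}
d_{\mathrm{TV}}\{\mathcal N(0,\mathrm{diag}\,v),\mathcal N(0,\mathrm{diag}\,v')\}\leq\|v-v'\|,\qquad v,v'\in[1,2]^n.
\end{equation}

\subsection{Outline}

Section \ref{sec:easy} treats the orders $k\leq1$, and Section \ref{sec:hard} the orders $k\geq2$. Appendices \ref{app:A} and \ref{app:B} prove Theorem \ref{thm:easy}. Appendices \ref{app:C} and \ref{app:D}, which have their own notation, prove Theorem \ref{thm:hard}.

\section{Orders zero and one}\label{sec:easy}

Fix $k\in\{0,1\}$ and write $\Delta=\Delta_k$. The upper bound uses the following condition, which Gaussian errors satisfy with $\tau=2$.

\begin{assumption}\label{as:sg}
For a known constant $\tau$, we have $\E\exp(\epsilon_i^2/\tau^2)\leq2$ for all $i$.
\end{assumption}

The estimator is built in three steps.

\medskip\noindent\textbf{Step 1: removing the mean.}
For each node $j$, list its neighbors as $i_1,\ldots,i_{d_j}$ in nondecreasing order of degree, and set $i_0=j$. For $s\geq2$, give the ordered pair $(i_s,j)$ the two partners $i_{s-1}$ and $i_{s-2}$. Give $(i_1,j)$ the partner $j$, together with a node other than $i_1$ that is next to $j$ in a fixed DFS ordering, read cyclically. The partners $p=p(i,j)$ and $p'=p'(i,j)$ then differ from each other and from $i$. Define
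\begin{equation}\label{eq:z}
z_i=\frac1{d_i}\sum_{j\sim i}[y_i-y_p]\,[y_i-y_{p'}],
\end{equation}
where $[\cdot]$ is the projection onto $[-2U,2U]$ and $U=4\tau(\log n)^{1/2}$.

\medskip\noindent\textbf{Step 2: smoothing to accuracy $t$.}
For $t\in(0,1]$, let $\Psi(t)$ be the value of the convex program
\begin{equation}\label{eq:program}
\begin{aligned}
\text{minimize}\quad&t\sum_i(1-w_i)+\max_j\sum_i\Big(\frac{A|a_{ij}|}{d_j}-t\Big)_++\max_e\sum_i\big(B|f_{ie}|-t\big)_+\\
\text{subject to}\quad&w_i\delta_i=a_i+\Delta^\top f_i,\quad\|a_i\|\leq t,\quad0\leq w_i\leq1,\qquad i=1,\ldots,n.
\end{aligned}
\end{equation}
Here $a_i=(a_{ij})\in\R^n$, and $f_i=(f_{ie})$ is indexed by the rows of $\Delta$. Take a feasible point of value at most $\Psi(t)+t$, which can be found in polynomial time. Set $\tilde v_i(t)=a_i^\top z/w_i$ if $w_i\geq1/2$, and $\tilde v_i(t)=1$ otherwise.

\medskip\noindent\textbf{Step 3: combining accuracies.}
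Let $t_q=2^{-q}$, $Q=\lceil\log_2n^{1/2}\rceil$ and $K=C_\tau\log n$, with $C_\tau$ a large constant. Start from $\hat v_i^{(0)}=1$. For $q=1,\ldots,Q$, let $\hat v_i^{(q)}$ be the projection of $\tilde v_i(t_q)$ onto the interval with center $\hat v_i^{(q-1)}$ and radius $Kt_{q-1}$. The estimate $\hat v_i$ is the projection of $\hat v_i^{(Q)}$ onto $[1,2]$.

\medskip
To describe the risk, call vectors $\phi_1,\ldots,\phi_m\in[0,1]^n$ with disjoint supports a \emph{packing} if, for some $b\in[0,\infty)^n$,
\begin{equation}\label{eq:packing}
\sum_l\|\Delta\phi_l\|_1\leq B,\qquad\sum_id_ib_i\leq A,\qquad\max_l\|(\phi_l-b)_+\|\leq1.
\end{equation}
Each $\phi_l$ is a bump that may be added to the variance. The mean can hide the part of it below $b$, and the noise hides the rest. Let $\cP=\cP_k(G,A,B)$ be the supremum of $\sum_l\|\phi_l\|^2$ over all packings. The single vector $n^{-1/2}\one$ is a packing, so $\cP\geq1$.

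\begin{theorem}\label{thm:easy}
Let $k\in\{0,1\}$. For every connected graph and all $A,B>0$,
\begin{equation}\label{eq:lower}
R_k(G,A,B)\geq\frac{c\,\cP}{n\log n}.
\end{equation}
Under Assumption \ref{as:sg}, the estimator above satisfies
\begin{equation}\label{eq:upper}
\sup_{(\theta^*,v^*)\in\mathcal C_k(A,B)}\frac1n\E\|\hat v-v^*\|^2\leq\frac{C\,\cP\log^6n}{n}.
\end{equation}
The constant $c$ is universal, and $C$ depends only on $\tau$.
\end{theorem}

\begin{remark}
Consider the grid of dimension $d\geq2$, with $k=1$ and the canonical scalings $A\asymp n^{1-1/d}$ and $B\asymp n^{1-2/d}$. A smooth bump $\phi$ of small constant height on a cube of $cA$ nodes has $\|L\phi\|_1\lesssim A^{1-2/d}$, and is a packing with $b=\phi$. Hence $R_1\gtrsim n^{-1/d}/\log n$. The unknown mean therefore prevents any polynomial improvement on the rate $n^{-1/d}$ that \citet{padilla2022} obtained for $k=0$.
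\end{remark}

\begin{remark}
The proof uses $k\leq1$ only through Lemma \ref{lem:lattice}, which controls $\|\Delta u\|_1$ when $u$ is formed by taking maxima. In particular, (\ref{eq:lower}) holds for every $k$.
\end{remark}

\section{Orders two and higher}\label{sec:hard}

We use the search form of the planted clique conjecture. It is commonly assumed for every $\gamma<1/2$, and we need it for only one $\gamma$.

\begin{assumption}\label{as:pc}
There is $\gamma\in(0,1/2)$ with the following property. Plant a clique on a uniformly chosen set $S$ of $\lceil\nu^\gamma\rceil$ vertices in an Erd\H{o}s--R\'enyi graph with $\nu$ vertices and edge probability $1/2$. Then every randomized polynomial time algorithm outputs $S$ with probability less than $1/2$ for all large $\nu$.
\end{assumption}

A \emph{polynomial time estimator} is a randomized algorithm that receives $G$, rational radii $A,B$, and polynomially many bits of each $y_i$, and returns a vector in polynomial time. Its output need not belong to the class.

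\begin{theorem}\label{thm:hard}
Let $k\geq2$ and suppose that Assumption \ref{as:pc} holds. There are $c,C>0$, depending only on $k$ and $\gamma$, such that the following hold for every polynomial time estimator $\hat v$.
\begin{enumerate}
\item[(a)] There are arbitrarily large connected graphs, with radii $A\leq Cn$ and $B\leq1$, for which
\[
R_k(G,A,B)\leq n^{-c}\qquad\text{and}\qquad\Risk(\hat v)\geq c/\log n.
\]
\item[(b)] There are arbitrarily large connected graphs, with radii $A\leq n^{1-c}$ and $B\leq1$, for which
\[
\Risk(\hat v)\geq n^c\,R_k(G,A,B).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) has no counterpart for means. With standard Gaussian noise and any closed convex constraint, the worst case mean squared error of least squares is at most the square root of the minimax one, up to logarithmic factors \citep[Section 2.1]{prasadan2024}. Over $\{\theta\in[1,2]^n:\|\Delta_k\theta\|_1\leq B\}$, least squares is a quadratic program. So, for every $k$, it attains a polynomial rate whenever any estimator does.
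\end{remark}

\begin{remark}
The graphs in the proof consist of large stars weakly attached to smaller cliques. On a star the mean can fluctuate cheaply, and it erases all information about the variance. On a clique it cannot. When $k\geq2$, the constraint on $\Delta_kv^*$ forces the variance on each clique to be a prescribed linear combination of the variances on the stars. This embeds a regression with an $\ell_1$ constraint and an essentially arbitrary design, which we build from a planted clique instance. The embedding needs $B$ to be small while $v^*$ still varies between stars. In our construction this happens exactly when $k\geq2$; see (\ref{eq:B}).
\end{remark}

\begin{remark}
The graph is part of the input in Theorem \ref{thm:hard}, and time spent processing it is counted. The theorem does not cover methods that are allowed unlimited computation on $G$ before seeing $y$.
\end{remark}

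\section{Conclusion}

Under the planted clique conjecture, variances can be estimated efficiently and nearly optimally on all graphs if and only if the trend filtering order is at most one. Any general theory for piecewise quadratic or smoother variances must therefore restrict the graph or the mean.

Our hard instances have very unequal degrees, and we do not know whether all orders are tractable on graphs of bounded degree. For $k\leq1$, the estimator uses $A$ and $B$, and we have not optimized the logarithmic factors.

\appendix

\section{Auxiliary lemmas for Theorem \ref{thm:easy}}\label{app:A}

In this appendix and the next, constants in upper bounds may depend on $\tau$.

\begin{lemma}\label{lem:z}
Suppose that Assumption \ref{as:sg} holds and $(\theta^*,v^*)\in\mathcal C_k(A,B)$. Then $z=v^*+\xi+r$, where, for each fixed $a\in\R^n$,
\[
\pr(|a^\top\xi|>C\|a\|\log n)\leq n^{-4},\qquad\pr\Big(\sum_id_i|r_i|>24UA\Big)\leq n^{-2}.
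\]
\end{lemma}

\begin{proof}
Let $e=y-\theta^*$ and write $d_i^{-1}\sum_{j\sim i}(e_i-e_p)(e_i-e_{p'})=e^\top Q_ie$. Since $i,p,p'$ are distinct, this has mean $v_i^*$. Set $\xi_i=e^\top Q_ie-v_i^*$.

Fix a node $x$, and sum $1/d_i$ over the pairs $(i,j)$ with $x\in\{i,p,p'\}$. The pairs with $i=x$ contribute $1$. In each of the $d_x$ neighbor lists containing $x$, it is a partner of at most two nodes, both of degree at least $d_x$. These pairs contribute at most $2$ in total. The roles of $x$ as $i_0$ and as a DFS neighbor contribute at most $2$ each. Thus $\sum_i|Q_i(x,x')|\leq7$ for all $x,x'$. Also $\sum_{x,x'}|Q_i(x,x')|\leq4$. By the Cauchy--Schwarz inequality, $\|\sum_ia_iQ_i\|_F^2\leq28\|a\|^2$. The Hanson--Wright inequality \citep{rudelson2013} gives, for any matrix $J$,
\[
\pr(|e^\top Je-\E e^\top Je|>Cs\|J\|_F)\leq2\exp(-s),\qquad s\geq1,
\]
which proves the first claim.

With probability at least $1-n^{-2}$ we have $\|e\|_\infty\leq U$. On this event,
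\begin{align*}
\sum_id_i|r_i|&\leq2U\sum_{(i,j)}\big(|\theta_i^*-\theta_p^*|+|\theta_i^*-\theta_{p'}^*|\big)\\
&\leq2U\sum_{(i,j)}\big(2|\theta_i^*-\theta_j^*|+|\theta_j^*-\theta_p^*|+|\theta_j^*-\theta_{p'}^*|\big).
\end{align*}
The first terms sum to at most $4A$. The terms for partners taken from neighbor lists also sum to at most $4A$. A walk around the DFS tree uses each tree edge twice, so the total variation along the cyclic DFS ordering is at most $2A$. Each consecutive pair is used at most twice, so the DFS partners contribute at most $4A$.
\end{proof}

The next lemma is a discrete form of Kato's inequality.

\begin{lemma}\label{lem:lattice}
Let $k\in\{0,1\}$.
\begin{enumerate}
\item[(i)] Replacing $u$ by its maximum or minimum with a constant does not increase $\|\Delta u\|_1$.
\item[(ii)] Suppose that $|\Delta u^l|\leq p$ for $l=0,\ldots,m$, where $m\geq1$ and $p$ is a fixed vector. Then the vectors $\psi_l=(u^l-\max_{l'\neq l}u^{l'})_+$ have disjoint supports, and $\sum_l\|\Delta\psi_l\|_1\leq10\|p\|_1$.
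\end{enumerate}
\end{lemma}

\begin{proof}
The supports are disjoint by definition. For $k=0$, part (i) is immediate. Part (ii) holds because $|\nabla\psi_l|\leq2p$ and each edge meets at most two supports.

For $k=1$ we use two facts. First, $\|Lu\|_1=2\sum_j\{(Lu)_j\}_+$, since $Lu$ sums to zero. Second, if $u\geq u'$ with equality at $j$, then $(Lu)_j\leq(Lu')_j$. These give (i) for maxima, and a change of sign gives it for minima.

For (ii), let $M_1$ and $M_2$ be the coordinatewise largest and second largest of the $u^l$, and let $\psi=M_1-M_2$. Choose an index $\ell(j)$ attaining the maximum at $j$. Then $\psi_l$ equals $\psi$ on $\{j:\ell(j)=l\}$ and vanishes elsewhere. Let $D_j$ be the sum of $\psi(j')$ over the neighbors $j'$ of $j$ with $\ell(j')\neq\ell(j)$. We have
\[
(LM_1)_j=(Lu^{\ell(j)})_j-\sum_{j'\sim j}(M_1-u^{\ell(j)})_{j'}\leq p_j-D_j.
\]
Hence $\sum_jD_j\leq\|p\|_1$ and $\|LM_1\|_1\leq2\|p\|_1$. Since $M_1+M_2=\max_{l\neq l'}(u^l+u^{l'})$, we also have $\|L(M_1+M_2)\|_1\leq4\|p\|_1$. Therefore $\|L\psi\|_1\leq8\|p\|_1$.

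Finally, $(L\psi_l)_j=(L\psi)_j+D_j$ if $\ell(j)=l$, and $(L\psi_l)_j\leq0$ otherwise. It follows that $\sum_l\|L\psi_l\|_1\leq\|L\psi\|_1+2\sum_jD_j\leq10\|p\|_1$.
\end{proof}

\begin{lemma}\label{lem:round}
For $k\in\{0,1\}$ and $t\in(0,1]$, we have $t\Psi(t)\lesssim\cP\log^3n$.
\end{lemma}

\begin{proof}
Since $\cP\geq1$, we may assume that $\Psi(t)>2t$.

\emph{Duality.} Write the two maxima in (\ref{eq:program}) as maxima over probability vectors $(\pi'_j)$ and $(\pi_e)$. By the minimax theorem, there is a choice of these vectors for which $\Psi(t)=\sum_ig_i$, where $g_i$ is the infimum of
\[
t(1-w)+\sum_j\pi'_j(A|a_j|/d_j-t)_++\sum_e\pi_e(B|f_e|-t)_+
\]
subject to $w\delta_i=a+\Delta^\top f$, $\|a\|\leq t$ and $0\leq w\leq1$. The origin is feasible and strictly satisfies the only nonlinear constraint. Hence $0\leq g_i\leq t$ and strong duality holds.

The convex conjugate of $x\mapsto\pi_e(B|x|-t)_+$ at $s$ is $t|s|/B$ if $|s|\leq B\pi_e$, and is infinite otherwise. The terms in $a$ are similar, and the constraint $\|a\|\leq t$ contributes an infimal convolution with $t\|\cdot\|$. With $h$ the multiplier of the equality constraint, we obtain
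\[
g_i=\max\big\{\min(t,h_i)-tF(h,b):\ |\Delta h|\leq B\pi,\ \ d_j|b_j|\leq A\pi'_j\text{ for all }j\big\},
\]
where
\[
F(h,b)=\frac{\|\Delta h\|_1}{B}+\frac1A\sum_jd_j|b_j|+\|h-b\|.
\]

The $g_i$ below $t/n$ sum to at most $\Psi(t)/2$. Grouping the others dyadically gives $s\in(0,t]$ such that $I=\{i:g_i\geq s\}$ satisfies $s|I|\gtrsim\Psi(t)/\log n$. For $i\in I$, a maximizer has $h_i\geq s$ and $tF(h,b)\leq h_i$. Multiply it by $t/h_i$, and put $\lambda=t/s\geq1$. This gives pairs $(h^i,b^i)$, $i\in I$, with
\begin{equation}\label{eq:witness}
h_i^i=t,\qquad F(h^i,b^i)\leq1,\qquad|\Delta h^i|\leq\lambda B\pi,\qquad d_j|b_j^i|\leq\lambda A\pi'_j.
\end{equation}

\emph{Disjoint supports.} Let $X_i$, $i\in I$, be independent exponential variables with mean $\eta=t/(6\log n)$. Set $u^0=0$ and $u^i=h^i+(X_i-t/2)\one$, and define $\psi_i$ as in Lemma \ref{lem:lattice}.

Fix $j\in I$. Since $u_j^j>0$, almost surely exactly one $i\in I$ has $\psi_i(j)>0$. Conditioning on the other shifts and using memorylessness gives
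\[
\pr\{\psi_i(j)\geq\eta\}\geq\exp(-1)\,\pr\{\psi_i(j)>0\}.
\]
So $\max_{i\in I}\psi_i(j)\geq\eta$ with probability at least $\exp(-1)$. Moreover, $\pr(\max_iX_i>t/2)\leq n^{-2}\leq1/9$. As $\exp(-1)-1/9>1/4$, we can fix shifts with $\max_iX_i\leq t/2$ such that $\max_{i\in I}\psi_i\geq\eta$ on at least $|I|/4$ nodes.

Put $\phi_i=\min(\psi_i,\eta)$ for $i\in I$. Then $\phi_i\leq(h^i)_+$, so $\|(\phi_i-|b^i|)_+\|\leq\|h^i-b^i\|\leq1$.

\emph{Meeting the budgets.} Let $m_i$ be the number of coordinates of $\phi_i$ equal to $\eta$, and define its cost as
\[
c_i=\frac{\|\Delta\phi_i\|_1}{B}+\frac1A\sum_{j:\,\phi_i(j)>0}d_j|b_j^i|.
\]
Then $\sum_im_i\geq|I|/4$, and $\sum_ic_i\leq11\lambda$ by Lemma \ref{lem:lattice} and (\ref{eq:witness}). Any subfamily of total cost at most one is a packing, with $b=|b^i|$ on the support of each member $\phi_i$ and $b=0$ elsewhere. Also, for each $i$, the single vector $\min\{(h^i)_+,\eta\}$ is a packing by (\ref{eq:witness}) and Lemma \ref{lem:lattice}(i). Hence $\cP\geq\eta^2m_i$.

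Discard the indices with $m_i=0$, and order the rest by increasing $c_i/m_i$. Take the shortest initial segment of cost greater than one, or the whole list if there is none. Its values $m_i$ sum to at least $|I|/(44\lambda)$, and removing its last element leaves a packing. Therefore
\[
2\cP\geq\frac{\eta^2|I|}{44\lambda}\gtrsim\frac{ts|I|}{\log^2n}\gtrsim\frac{t\Psi(t)}{\log^3n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:easy}}\label{app:B}

\noindent\textbf{Proof of (\ref{eq:upper}).}
The estimator uses at most $n^2$ vectors $a_i$, and they do not depend on the data. With probability at least $1-2n^{-2}$, the bounds of Lemma \ref{lem:z} hold for all of them. Work on this event. At accuracy $t$,
\[
a_i^\top z-w_iv_i^*=a_i^\top\xi+a_i^\top r-f_i^\top\Delta v^*.
\]
Applying $x\leq t+(x-t)_+$ to $A|a_{ij}|/d_j$ and to $B|f_{ie}|$, we bound the absolute value of this by $C_1t\log n+E_i$, where
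\[
E_i=\sum_j\Big(\frac{A|a_{ij}|}{d_j}-t\Big)_+\frac{d_j|r_j|}{A}+\sum_e(B|f_{ie}|-t)_+\frac{|(\Delta v^*)_e|}{B}.
\]
For $C_1$ large enough, $\sum_iE_i\leq C_1\{\Psi(t)+t\}\log n$. Also, at most $2\{\Psi(t)/t+1\}$ nodes have $w_i<1/2$. With $K=4C_1\log n$, it follows that $|\tilde v_i(t)-v_i^*|\leq Kt$ except at $3\{\Psi(t)/t+1\}$ or fewer nodes, which we call bad at $t$.

Suppose that $i$ is not bad at $t_1,\ldots,t_q$. Then $|\hat v_i^{(q)}-v_i^*|\leq Kt_q$ by induction, because each projection is onto an interval containing $v_i^*$. If $i$ is first bad at $t_q$, the steps from $q$ onward move the estimate by at most $2Kt_{q-1}$. Its final error is then at most $3Kt_{q-1}=6Kt_q$. By Lemma \ref{lem:round},
\[
\|\hat v-v^*\|^2\leq nK^2t_Q^2+108K^2\sum_{q=1}^Q\{t_q\Psi(t_q)+t_q^2\}\lesssim\cP\log^6n.
\]
Off the event, the squared error is at most $n$. This proves (\ref{eq:upper}).

\medskip\noindent\textbf{Proof of (\ref{eq:lower}).}
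Fix a packing. We may assume that $b\leq1$ in (\ref{eq:packing}). Let $\chi$ be a real, even Schwartz function whose Fourier transform equals one on $[-1,1]$. For $\Omega=C_2(\log n)^{1/2}$, define the signed measure $\mu(dx)=\frac12\Omega^3\chi''(\Omega x)\,dx$. It satisfies
\begin{equation}\label{eq:mu}
\int(\cos sx-1)\,\mu(dx)=-\frac{s^2}2\ \ \text{for }|s|\leq\Omega,\qquad\int|x|\,d|\mu|\lesssim\Omega,\qquad\int x^2\,d|\mu|\lesssim1.
\end{equation}
Let $\alpha=c_2/\Omega$, with $c_2$ small. For $\omega\in\{0,1\}^m$, set
\[
\beta^\omega=\alpha\sum_l\omega_l\min(\phi_l,b),\qquad u^\omega=\alpha\sum_l\omega_l(\phi_l-b)_+,\qquad v^\omega=\one+\beta^\omega+u^\omega.
\]
Then $v^\omega=\one+\alpha\sum_l\omega_l\phi_l$ lies in $[1,2]^n$, and $\|\Delta v^\omega\|_1\leq B$.

Given $\omega$, draw the $\theta_i$ independently from compound Poisson laws with L\'evy measures $\alpha b_i|\mu|-\beta_i^\omega\mu$. These measures are nonnegative because $0\leq\beta_i^\omega\leq\alpha b_i$. For small $c_2$,
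\[
\E\|\nabla\theta\|_1\leq\sum_id_i\E|\theta_i|\leq C\alpha\Omega A\leq A/100.
\]

Let $\nu_i$ be the compound Poisson law with L\'evy measure $\alpha b_i|\mu|$. By (\ref{eq:mu}), the law of $y_i$ and the law $\nu_i*\mathcal N(0,1+u_i^\omega)$ have the same characteristic function on $[-\Omega,\Omega]$. Both characteristic functions are bounded by $\exp(-s^2/2)$, so the densities differ by at most $C\exp(-\Omega^2/2)$. Both laws have bounded second moments. Splitting the integral at $|x|=\exp(\Omega^2/6)$ bounds their distance $d_{\mathrm{TV}}$ by $C\exp(-\Omega^2/3)$. This is at most $1/(100n)$ for large $C_2$.

Now condition $\theta$ on $\|\nabla\theta\|_1\leq A$, and let $P_\omega$ be the resulting law of $y$. Conditioning changes the law by at most $1/100$. If $\omega$ and $\omega'$ differ in one coordinate, then $\|u^\omega-u^{\omega'}\|\leq\alpha$. Since $\nu_i$ does not depend on $\omega$, (\ref{eq:pinsker}) gives $d_{\mathrm{TV}}(P_\omega,P_{\omega'})\leq\alpha+4/100\leq1/2$. Averaging over $\omega$ and applying the two point bound on each of the disjoint supports (Assouad's argument) yields $nR_k\gtrsim\alpha^2\sum_l\|\phi_l\|^2$. This proves (\ref{eq:lower}).\qed

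\section{Auxiliary lemmas for Theorem \ref{thm:hard}}\label{app:C}

From now on $k\geq2$, $r=\lceil4/\gamma\rceil$, and constants may depend on $k$ and $\gamma$. The integer $N$ is a large power of two, and limits are taken as $N\to\infty$.

\subsection{A design matrix from a planted clique}

The first lemma is a standard consequence of Maurey's sampling method.

\begin{lemma}\label{lem:maurey}
Let $z_1,\ldots,z_d$ be independent copies of $z\in\{-1,1\}^p$, where $\E zz^\top=I$, $d\leq N$ and $p\leq N^r$. With probability $1-o(1)$, for all $x\in\R^p$,
\[
\sum_{i=1}^d(z_i^\top x)^2\lesssim d\|x\|^2\log N+\|x\|_1^2\log^3N.
\]
\end{lemma}

\begin{proof}
By homogeneity, take $\|x\|_1=1$. For each dyadic $u\in[N^{-1/2}/2,1]$, let $s=\lceil Cu^{-2}\log N\rceil$. There are at most $(2p+1)^s$ averages $x'$ of $s$ vectors from $\{0,\pm\delta_1,\ldots,\pm\delta_p\}$. By Bernstein's inequality and a union bound, with probability $1-o(1)$, all such $u$ and $x'$ satisfy
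\[
\#\{i:|z_i^\top x'|\geq u/2\}\leq2d\,\pr(|z^\top x'|\geq u/2)+Cs\log N.
\]
Given $x$, let $x'$ be the average of $s$ independent signed coordinate vectors with mean $x$. By Hoeffding's inequality, for each fixed sign vector $z$, the event $|z^\top(x-x')|>u/4$ has probability at most $N^{-3}$. So we can choose $x'$ such that this event fails for every $z_i$ and has probability at most $1/N$ over $z$. Chebyshev's inequality now gives
\[
\#\{i:|z_i^\top x|\geq u\}\leq2d(16\|x\|^2/u^2+1/N)+Cs\log N.
\]
Multiply by $4u^2$ and sum over $u$. The terms with $|z_i^\top x|<N^{-1/2}$ contribute at most one.
\end{proof}

Take a planted clique instance with $3N$ vertices and planted set $S$ of size $\kappa=\lceil(3N)^\gamma\rceil$. Split the vertices into three fixed sets $U_1,U_2,U_3$ of size $N$, and put $S_i=S\cap U_i$. For $t\in U_1$ and $u\in U_2$, let $W_{tu}=1$ if they are adjacent and $W_{tu}=-1$ otherwise. Let $\mathcal I$ be the collection of $r$-element subsets of $U_2$, and define
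\[
Z_{te}=\prod_{u\in e}W_{tu}\quad(t\in U_1,\ e\in\mathcal I),\qquad\rho=\binom{|S_2|}{r},\qquad\alpha=\frac1{4(\kappa\log N)^{1/2}}.
\]
Multiply the columns of an $N\times N$ Hadamard matrix by independent random signs, and stack the result on its negative. This gives a $2N\times N$ matrix $H$ with $H^\top H=2NI$ and $\one^\top H=0$. Our design is
\begin{equation}\label{eq:X}
X=\begin{pmatrix}Z/(\rho\log N)&0\\-N\alpha HZ/\rho&NI_{2N}\end{pmatrix}.
\end{equation}
It has $3N$ rows and $P=\binom Nr+2N$ columns. Denote the set of its last $2N$ columns by $\mathcal O$.

Let $x^*\in\{0,1\}^{\mathcal I}$ indicate the subsets of $S_2$, and put
\[
s^*=Zx^*/\rho,\qquad\beta^*=(x^*,\alpha Hs^*).
\]
Then
\begin{equation}\label{eq:planted}
X\beta^*=(s^*/\log N,\,0),\qquad\one^\top\beta^*=\rho.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^{U_1}$ onto the span of $\one_{S_1}$.

\begin{lemma}\label{lem:design}
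With probability $1-o(1)$ over $(S,W,H)$, the following hold.
\begin{enumerate}
\item[(i)] Each $|S_i|\geq\kappa/4$, we have $\rho\geq N^3$, and the entries of $X$ are at most $N$ in absolute value.
\item[(ii)] $\|s^*-\one_{S_1}\|^2\leq1/N$, $\|\beta^*\|_\infty\leq1$ and $\|\beta^*\|_1\leq2\rho$.
\item[(iii)] If $\|x\|_\infty\leq1$ and $\|x\|_1\lesssim\rho$, then $\|(I-\Pi)Zx/\rho\|^2\lesssim\log^3N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from hypergeometric concentration and $\kappa^r\geq N^4$. Condition on such an $S$.

The rows of $Z$ outside $S_1$ are independent and identically distributed. Their second moment matrix is the identity, because distinct products of independent signs are orthonormal. Also $s_t^*=1$ for $t\in S_1$. Thus $\E\|s^*-\one_{S_1}\|^2\leq N/\rho\leq N^{-2}$, and Markov's inequality gives the first claim in (ii). Then $\|s^*\|^2\leq2\kappa$, and Hoeffding's inequality for the signs in $H$ gives $\|\alpha Hs^*\|_\infty\leq1$ with probability $1-o(1)$. This proves (ii).

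In (iii) we have $\|x\|^2\lesssim\rho$. By Lemma \ref{lem:maurey}, the rows outside $S_1$ contribute $O(\log^3N)$. For $t\in S_1$,
\[
(Zx)_t=\tilde x_\emptyset+\sum_{f\neq\emptyset}\tilde x_f\prod_{u\in f}W_{tu},\qquad\tilde x_f=\sum_{e:\,e\setminus S_2=f}x_e,
\]
where $f\subset U_2\setminus S_2$ and $|f|\leq r$. The constant $\tilde x_\emptyset$ is removed by $I-\Pi$. For $f\neq\emptyset$ we have $|\tilde x_f|\leq\binom{|S_2|}{r-|f|}\lesssim\rho/\kappa$. Since $\sum_f|\tilde x_f|\lesssim\rho$, it follows that $\sum_{f\neq\emptyset}\tilde x_f^2\lesssim\rho^2/\kappa$. A second application of Lemma \ref{lem:maurey}, with $d=|S_1|\leq\kappa$, shows that these rows also contribute $O(\log^3N)$.
\end{proof}

\subsection{A graph from a design matrix}

Suppose that Lemma \ref{lem:design}(i) holds. Let $\Lambda\in\{1,N\}$; these two values will give the two parts of the theorem. For a large integer $\ell$, set
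\[
M=N^{20\ell},\qquad m=N^{18\ell},\qquad h=m^{1/2}.
\]
We write $o_*$ for any quantity bounded in absolute value by $N^{C-\ell}$, where $C$ does not depend on $\ell$. Examples are $h^{-1/2}$, $h/M^{1/2}$ and $hM^2/m^3$. Such quantities keep this form when multiplied by fixed powers of $N$, $P$ or $\rho$. Only finitely many bounds of this type occur below, so we fix $\ell$ large enough that each is at most $N^{-2}$.

The nodes of $G$ are divided into blocks $V_0,V_1,\ldots,V_P$ with $|V_s|=\mu_sM$. The blocks $V_1,\ldots,V_P$ correspond to the columns of $X$. We take
\[
\mu_s=1\ \ (s\in\mathcal I),\qquad\mu_s=\lceil P/N\rceil\ \ (s\in\mathcal O),\qquad\mu_0=C_0\Lambda P,
\]
where $C_0$ is a large integer depending on $k$. The edges are as follows.
\begin{itemize}
\item Each block has a center adjacent to all its other nodes. The center of $V_0$ is denoted by $o$.
\item For each row $t$ of $X$ and each sign $\sigma=\pm1$, there is a clique $K_{t,\sigma}\subset V_0\setminus\{o\}$ of size $m$. These cliques are disjoint.
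\item For $s\geq1$, the center of $V_s$ is joined to $h(N+1)+\sigma\lfloor hX_{ts}\rfloor$ nodes of $K_{t,\sigma}$, with no clique node used twice. We call these edges \emph{links}.
\end{itemize}
All other nodes are leaves. The graph is simple and connected, and $n\asymp\Lambda PM$. Each block $V_s$ with $s\geq1$ has the same number $w=6N(N+1)h$ of links.

Let $j=\lceil(k+1)/2\rceil$, so that $\Delta_k$ is $L^j$ or $\nabla L^{j-1}$. In both cases $\|L^ju\|_1\leq2\|\Delta_ku\|_1$ for all $u$. For a large integer $C_1$ depending on $k$, the radii are
\begin{equation}\label{eq:B}
A=300\sum_{s\geq1}|V_s|\asymp n/\Lambda,\qquad B=C_1B_0\rho,\qquad B_0=w(w/M)^{j-1}.
\end{equation}
Because $k\geq2$, we have $j\geq2$ and $B_0\leq w^2/M$. Hence $B=o_*$.

For $u\in\R^n$, let $\bar u$ be obtained by averaging $u$ within each block. Define $\beta(u)\in\R^P$ by letting $\beta_s(u)$ be the average of $u$ on $V_s$ minus its average on $V_0$.

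\begin{lemma}\label{lem:graph}
Let $v\in[1,2]^n$ satisfy $\|\Delta_kv\|_1\leq B$, and write $\beta=\beta(v)$.
\begin{enumerate}
\item[(i)] We have $\|\beta\|_\infty\leq1$, $\|\beta\|_1\lesssim\rho$, $\|v-\bar v\|_\infty=o_*$ and $\|Lv\|=o_*$.
\item[(ii)] The restriction of $v$ to $K_{t,\sigma}$ is within Euclidean distance $o_*$ of the constant vector with value
\[
v_o+h^{-1}\{(N+1)\one^\top\beta+\sigma(X\beta)_t\}.
\]
\end{enumerate}
Conversely, if $\|\beta'\|_\infty\leq1$ and $\|\beta'\|_1\leq2\rho$, then there is such a $v$ with $v_o=3/2$ and $\|\beta(v)-\beta'/4\|_\infty=o_*$.
\end{lemma}

\begin{proof}
\emph{The small eigenvalues.} Each block has a center adjacent to all its other nodes, so $\|u-\bar u\|\leq\|\nabla u\|$ for every $u$. If $u$ is constant on blocks, then $\|\nabla u\|^2=w\|\beta(u)\|^2\leq\lambda\|u\|^2$, where $\lambda=2w/M$. By the Courant--Fischer theorem, $L$ has $P+1$ eigenvalues at most $\lambda$, and all the others are at least one. Let $\cE$ be the span of the first $P+1$ eigenvectors and $\Pi_{\cE}$ the projection onto it.

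Let $u\in\cE$. At a leaf $i$, the difference between $u_i$ and the value at its center is $(Lu)_i$, which is at most $\lambda n^{1/2}\|u\|_\infty$ in absolute value. A clique together with $o$ is a complete graph, so at a clique node $i$,
\[
|u_i-u_o|\leq(2/m)^{1/2}\|\nabla u\|\leq(2\lambda n/m)^{1/2}\|u\|_\infty.
\]
Both factors are $o_*$. Thus $\|u-\bar u\|_\infty\leq o_*\|u\|_\infty$, and in particular $\|u\|_\infty\leq2\|\bar u\|_\infty$. Since $\cE$ contains the constants, we may subtract the average on $V_0$ to get
\begin{equation}\label{eq:flat}
\|u-\bar u\|_\infty\leq o_*\|\beta(u)\|_\infty,\qquad u\in\cE.
\end{equation}
Next let $f$ be constant on blocks, with $\|f\|_\infty\leq1$. Then $\|\Pi_{\cE}f-f\|\leq\|\nabla f\|\leq(\lambda n)^{1/2}$. The block averages of $\Pi_{\cE}f-f$ are therefore bounded by $(\lambda n/M)^{1/2}=o_*$, and (\ref{eq:flat}) gives
\begin{equation}\label{eq:proj}
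\|\Pi_{\cE}f-f\|_\infty=o_*.
\end{equation}

\emph{The action of $L$ on $\cE$.} Let $u\in\cE$ and $b=\beta(u)$. By (\ref{eq:flat}), the difference of $u$ across each link of $V_s$ is $b_s+o_*\|b\|_1$. So $Lu$ sums to $w(b_s+o_*\|b\|_1)$ over $V_s$ for $s\geq1$, and to minus the total of these over $V_0$. Hence
\begin{equation}\label{eq:action}
\beta_s(Lu)=\frac wM\Big(\frac{b_s}{\mu_s}+\frac{\one^\top b}{\mu_0}+o_*\|b\|_1\Big),\qquad\|Lu\|_1\asymp\|\overline{Lu}\|_1\asymp w\|b\|_1.
\end{equation}
To compare $Lu$ with $\overline{Lu}$ we applied (\ref{eq:flat}) to $Lu\in\cE$, which gives $\|Lu-\overline{Lu}\|_1\leq o_*w\|b\|_1$.

We also have $\|\nabla u\|_1\lesssim w\|b\|_1$. Indeed, the links contribute $O(w\|b\|_1)$, so the Laplacian $L_0$ of the graph without links satisfies $\|L_0u\|_1\lesssim w\|b\|_1$. That graph is an edge-disjoint union of complete graphs $K$, namely the edges to leaves and the sets $K_{t,\sigma}\cup\{o\}$. Each contains exactly one center. At every other node $i\in K$ we have $(L_0u)_i=|K|(u_i-u_K)$, where $u_K$ is the average on $K$. The deviations $u_i-u_K$ sum to zero over $K$. So the total variation on $K$ is at most
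\[
|K|\sum_{i\in K}|u_i-u_K|\leq2\sum_{i\in K,\ i\text{ not a center}}|(L_0u)_i|,
\]
and summing over $K$ proves the claim.

Let $D=\mathrm{diag}(1/\mu_s)_{s\geq1}$. Since $P/\mu_0\leq1/C_0$, iterating (\ref{eq:action}) with $C_0$ large gives
\[
\beta(L^{j-1}u)=(w/M)^{j-1}(D^{j-1}b+e),\qquad\|e\|_1\leq\|b\|_1/2.
\]
The matrix $D$ is a contraction, and is the identity on the coordinates in $\mathcal I$. Applying the preceding norm bounds to $L^{j-1}u$, and choosing $C_1$ large, we conclude that
\begin{equation}\label{eq:norms}
\|\Delta_ku\|_1\leq C_1B_0\|b\|_1,\qquad\|b\|_1\lesssim\|L^ju\|_1/B_0+\|b_{\mathcal O}\|_1.
\end{equation}

\emph{Proof of (i).} The bound $\|\beta\|_\infty\leq1$ holds because $v\in[1,2]^n$. Write $v=u+v'$ with $u=\Pi_{\cE}v$. The eigenvalues outside $\cE$ are at least one, so
\[
\|v'\|\leq\|Lv'\|\leq\|L^jv\|\leq2B=o_*.
\]
Together with (\ref{eq:flat}) and $\|Lu\|\leq2\lambda n^{1/2}$, this gives the last two claims. Let $f$ be the sign vector of $\overline{L^ju}$. By (\ref{eq:action}) and (\ref{eq:proj}),
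\[
\|L^ju\|_1\lesssim f^\top L^ju=(\Pi_{\cE}f)^\top L^jv\leq4B.
\]
Now (\ref{eq:norms}) gives $\|\beta\|_1\lesssim\rho+N\lesssim\rho$.

\emph{Proof of (ii).} Let $K=K_{t,\sigma}$. For $i\in K$,
\[
(Lv)_i=m(v_i-v_K)+(v_i-v_o)-g_i,
\]
where $g_i=\beta_s+o_*$ if $i$ is linked to $V_s$, and $g_i=0$ if $i$ has no link. Sum over $K$ and divide by $h$. Since $h^{-1}|\sum_{i\in K}(Lv)_i|\leq\|Lv\|=o_*$, we get
\[
h(v_K-v_o)=(N+1)\one^\top\beta+\sigma(X\beta)_t+o_*.
\]
Moreover, $(m+1)(v_i-v_K)$ equals $(Lv)_i+g_i$ minus its average on $K$. Hence $\{\sum_{i\in K}(v_i-v_K)^2\}^{1/2}\lesssim1/h$. These two estimates prove (ii).

\emph{The converse.} Let $f$ equal $0$ on $V_0$ and $\beta'_s/4$ on $V_s$. Put $u=\Pi_{\cE}f$ and $v=u+(3/2-u_o)\one$. By (\ref{eq:proj}), $v\in[1,2]^n$ and $\|\beta(v)-\beta'/4\|_\infty=o_*$. In particular $\|\beta(v)\|_1\leq\rho$, so $\|\Delta_kv\|_1\leq B$ by (\ref{eq:norms}).
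\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{app:D}

Call $(S,W,H)$ \emph{good} if the conclusions of Lemma \ref{lem:design} hold. We show that every good triple gives an instance with
\begin{equation}\label{eq:stat}
R_k(G,A,B)\lesssim\frac{\log^2N}{\Lambda\kappa}.
\end{equation}
We then show that, for each polynomial time estimator and all large $N$, some good triple gives an instance with
\begin{equation}\label{eq:comp}
\Risk(\hat v)>\frac{c_0}{\Lambda\log N},
\end{equation}
where $c_0$ depends only on $k$ and $\gamma$. Since $N\leq n\leq N^C$, $\kappa\geq N^\gamma$ and $A\asymp n/\Lambda$, parts (a) and (b) follow by taking $\Lambda=1$ and $\Lambda=N$, respectively.

\medskip\noindent\textbf{Proof of (\ref{eq:stat}).}
Fix a good triple. Let $(\theta^*,v^*)\in\mathcal C_k(A,B)$ and $\beta=\beta(v^*)$. On any clique $K=K_{t,\sigma}$, the bound $\|\nabla\theta^*\|_1\leq A$ gives $\sum_{i\in K}|\theta_i^*-\theta_K^*|\leq2A/m$. The unbiased sample variance $T_{t,\sigma}$ of $(y_i)_{i\in K}$ therefore satisfies
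\[
|\E T_{t,\sigma}-v_K^*|\lesssim\frac{A^2}{m^3}=\frac{o_*}{h},\qquad\mathrm{var}(T_{t,\sigma})\lesssim\frac1m+\frac{A^2}{m^4}\lesssim\frac1m.
\]
By Lemma \ref{lem:graph}(ii),
\[
Y_t:=\frac h2(T_{t,+1}-T_{t,-1})=(X\beta)_t+\xi_t+o_*,
\]
where the $\xi_t$ are independent and centered, with bounded variances. Split $Y=(Y^{(1)},Y^{(2)})$ and $\xi=(\xi^{(1)},\xi^{(2)})$ according to the rows of (\ref{eq:X}), and define
\[
\hat\beta_{\mathcal O}=Y^{(2)}/N+\alpha(\log N)H\Pi Y^{(1)}.
\]
This estimator uses $S_1$ through $\Pi$. That is allowed in $R_k$, since the triple is fixed and does not depend on $(\theta^*,v^*)$. Up to $o_*$ in each coordinate,
\[
\hat\beta_{\mathcal O}-\beta_{\mathcal O}=\xi^{(2)}/N+\alpha(\log N)H\Pi\xi^{(1)}-\alpha H(I-\Pi)Z\beta_{\mathcal I}/\rho.
\]
The projection $\Pi$ has rank one. Lemmas \ref{lem:graph}(i) and \ref{lem:design}(iii) thus give
\[
N^{-1}\E\|\hat\beta_{\mathcal O}-\beta_{\mathcal O}\|^2\lesssim N^{-2}+\alpha^2\log^3N\lesssim\kappa^{-1}\log^2N.
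\]
Any one sample variance $T$ estimates $v_o^*$ with mean squared error $o_*$. Estimate $v^*$ by $T+\hat\beta_s$ on $V_s$ for $s\in\mathcal O$, and by $T$ elsewhere. By Lemma \ref{lem:graph}(i), the risk is at most a constant times
\[
\frac{\E\|\hat\beta_{\mathcal O}-\beta_{\mathcal O}\|^2}{\Lambda N}+\frac{\|\beta_{\mathcal I}\|^2}{\Lambda P}+o_*.
\]
Finally, $\|\beta_{\mathcal I}\|^2/P\lesssim\rho/P\leq\kappa/N\leq1/\kappa$. This proves (\ref{eq:stat}).

\medskip\noindent\textbf{Proof of (\ref{eq:comp}).}
Suppose that, for infinitely many $N$, (\ref{eq:comp}) fails for all good triples. We give a polynomial time algorithm that finds $S$ for those $N$.

The algorithm draws $H$ and tries every possible value of $|S_2|$ between $\kappa/4$ and $\kappa$, and every vertex $x\in U_3$. In each trial it constructs $(G,A,B)$, simulates a data vector, runs $\hat v$, and forms a candidate set. It returns a candidate that is a clique of size $\kappa$, if there is one. With probability $1-o(1)$, $S$ is the only such clique. It suffices to analyze the trial in which $|S_2|$ is correct and $x$ is the first vertex of $S_3$. Condition on a good triple. Then $x$ is adjacent to all of $S_1$, and independently to each other vertex of $U_1$ with probability $1/2$.

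\emph{The target law.} Let $v^*$ be given by the converse in Lemma \ref{lem:graph}, with $\beta'=\beta^*$. Put $\theta_i^*=0$ on $V_0$, and draw $\theta_i^*\sim\mathcal N(0,2-v_i^*)$ independently elsewhere. The degrees outside $V_0$ sum to at most $3\sum_{s\geq1}|V_s|$, so $\E\|\nabla\theta^*\|_1\leq A/100$. The resulting law of $y$ is therefore within $1/100$ of a mixture over $\mathcal C_k(A,B)$ with this fixed $v^*$.

Under this law, the coordinates of $y$ are independent centered Gaussians. Outside $V_0$ their variance is exactly $2$. On the leaves of $V_0$ we have $v_i^*-3/2=(Lv^*)_i$, and $\|Lv^*\|=o_*$. Define the known number
\[
v_0=\frac32+\frac{(N+1)\rho}{4h}.
\]
By (\ref{eq:planted}) and Lemmas \ref{lem:design}(ii) and \ref{lem:graph}(ii), the vector of variances of $y$ is within Euclidean distance $o(1)$ of the vector with values
\begin{equation}\label{eq:ideal}
\begin{cases}
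2&\text{outside }V_0,\\
3/2&\text{at }o\text{ and at the leaves of }V_0,\\
v_0+\sigma/(4h\log N)&\text{on }K_{t,\sigma}\text{ for }t\in S_1,\\
v_0&\text{on all other cliques.}
\end{cases}
\end{equation}
Here the first $N$ rows of $X$ are identified with $U_1$. By (\ref{eq:pinsker}), it is enough to simulate independent Gaussians with the variances (\ref{eq:ideal}).

\emph{Simulation.} Only the cliques with $t\in U_1$ involve the unknown set. Let $P_1$ and $P_0$ be the laws that (\ref{eq:ideal}) prescribes on $K_{t,+1}\cup K_{t,-1}$ when $t\in S_1$ and $t\notin S_1$, respectively. If $t$ is adjacent to $x$, sample from $P_1$. Otherwise sample from the law proportional to $(2P_0-P_1)_+$. This can be done by rejection from $P_0$, with acceptance probability at least $1/2$.

For $t\in S_1$ the result has law $P_1$. For $t\notin S_1$ it is an equal mixture of the two laws, and its distance from $P_0$ is at most
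\[
\int(P_1-2P_0)_+\leq P_1(dP_1/dP_0>2).
\]
Under $P_1$, the log likelihood ratio has mean $O(\log^{-2}N)$. It is a sum of $2m$ independent terms with sub-exponential norms $O\{1/(h\log N)\}$. Bernstein's inequality bounds the last probability by $\exp(-c\log^2N)$. Summing over $t$, the simulated vector is within $o(1)$ of the law with variances (\ref{eq:ideal}). The estimator reads only polynomially many bits, so the sampling can be done in polynomial time with a further error $o(1)$.

\emph{Recovering the clique.} By the assumed risk bound and Markov's inequality, with probability at least $0.89-o(1)$,
\[
\|\hat v-v^*\|^2\leq\frac{10c_0n}{\Lambda\log N}.
\]
For $s\in\mathcal O$, let $\hat\zeta_s$ be four times the average of $\hat v-3/2$ on $V_s$. Since $n/|V_s|\asymp\Lambda N$, on this event we have $\|\hat\zeta-\alpha Hs^*\|^2\lesssim c_0N/\log N$. Hence $\hat s=H^\top\hat\zeta/(2N\alpha)$ satisfies
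\[
\|\hat s-s^*\|^2\leq\frac{\|\hat\zeta-\alpha Hs^*\|^2}{2N\alpha^2}\lesssim c_0\kappa.
\]
By Lemma \ref{lem:design}, for small $c_0$ the set $\hat S_1=\{t:\hat s_t\geq1/2\}$ differs from $S_1$ in at most $|S_1|/100$ elements.

With unconditional probability $1-o(1)$, no vertex outside $S$ is adjacent to more than $0.6|S_1|$ vertices of $S_1$, or to all of $S\setminus U_1$. In that case, the vertices outside $U_1$ adjacent to at least three quarters of $\hat S_1$ are exactly those of $S\setminus U_1$. Their common neighbors in $U_1$ are exactly those of $S_1$. The algorithm takes the union of these two sets as its candidate.

It therefore finds $S$ with probability at least $0.89-o(1)$ for infinitely many $N$, contradicting Assumption \ref{as:pc}. This proves (\ref{eq:comp}) and the theorem.\qed

\end{document}
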